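\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\ISR}{\textsc{ISR}}
\newcommand{\DSR}{\textsc{DSR}}
\newcommand{\Ris}{R_{\textsc{is}}}
\newcommand{\Rds}{R_{\textsc{ds}}}

\begin{document}
\title{Reconfiguration on sparse graphs via small dominating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lokshtanov, Mouawad, Panolan, Ramanujan, and Saurabh proved that
{\sc Independent Set Reconfiguration} (\ISR), parameterized by the solution
size $k$, is fixed-parameter tractable on graphs of bounded degeneracy and on
nowhere-dense graphs. They proved the same for {\sc Dominating Set
Reconfiguration} (\DSR) on graphs with no $K_{d,d}$ subgraph. We derive all
three results from one pigeonhole lemma, using no outside theorem. The key
observation is that, in any graph, a vertex outside the source and target sets
is irrelevant for \ISR\ if every dominating set of size at most $k+1$ contains
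one of its neighbors. The proof covers all $K_{d,d}$-free graphs and gives a
kernel for \ISR\ with fewer than $2k+2d(k+1)^d$ vertices, improving the recent
$O(k^{3d})$ bound of Bousquet, De Meyer, and Pierron. With $3k$ in place of
$k+1$, the kernel also preserves the length of a shortest reconfiguration
sequence.
\end{abstract}

\section{Introduction}
Suppose that $k$ tokens occupy pairwise non-adjacent vertices of an $n$-vertex
graph. We may move one token at a time to any free vertex, provided the tokens
stay pairwise non-adjacent. Can we reach a prescribed placement? This is a
question about paths in a graph with up to $\binom{n}{k}$ nodes, one for each
placement. When $k$ is small and $n$ is large, one may hope that most of the $n$
vertices are never needed. How can we recognize such a vertex without exploring
the placements?

Questions of this kind belong to the reconfiguration framework, in which the
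feasible solutions of a problem form the nodes of a {\em reconfiguration graph}
and small changes to a solution form its edges. The token problem above is
PSPACE-complete even for bounded bandwidth~\cite{W18}, and it is W[1]-hard
parameterized by $k$~\cite{IKOSUY14}. Ito et al.~\cite{IKO14} showed it to be
fixed-parameter tractable on graphs with no $K_{3,t}$ subgraph. Lokshtanov et
al.~\cite{LMPRS18} then treated two broad families of sparse graphs, as well as
the analogous problem for dominating sets. The survey~\cite{BMNS22} describes
much of the work that followed.

\paragraph{Overview of our results.}
Let $\Ris(G,k-1,k)$ be the graph on the independent sets of $G$ of size $k-1$ or
$k$, where two sets are adjacent if one is the other plus a vertex. Define
$\Rds(G,k,k+1)$ in the same way on the dominating sets of size $k$ or $k+1$.
We consider two problems.

\medskip\noindent
\begin{tabular}{ll}
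\multicolumn{2}{l}{{\sc Independent Set Reconfiguration} (\ISR)}\\
{\bf Input}: & A graph $G$ with independent sets $I_s$ and $I_t$, both of size $k\ge1$\\
{\bf Question}: & Do $I_s$ and $I_t$ lie in the same component of $\Ris(G,k-1,k)$?
\end{tabular}

\medskip\noindent
\begin{tabular}{ll}
\multicolumn{2}{l}{{\sc Dominating Set Reconfiguration} (\DSR)}\\
{\bf Input}: & A graph $G$ with dominating sets $D_s$ and $D_t$, both of size $k\ge1$\\
{\bf Question}: & Do $D_s$ and $D_t$ lie in the same component of $\Rds(G,k,k+1)$?
\end{tabular}
\medskip

The main results of~\cite{LMPRS18} are the fixed-parameter tractability of
\begin{itemize}
\item[(a)] \ISR\ on $d$-degenerate graphs, parameterized by $k+d$,
\item[(b)] \ISR\ on every effectively nowhere-dense class, parameterized by $k$, and
\item[(c)] \DSR\ on $K_{d,d}$-free graphs, parameterized by $k+d$.
\end{itemize}
We prove all three. Statements (a) and (b) follow from Theorem~\ref{thm:isr},
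which covers all $K_{d,d}$-free graphs and rests on two short lemmas.
Lemma~\ref{lem:count} finds, in a large $K_{d,d}$-free graph, a vertex that has a
neighbor in every small dominating set. Lemma~\ref{lem:irr} shows that such a
vertex can be deleted. Statement (c) is Theorem~\ref{thm:dsr}, and it also comes
from Lemma~\ref{lem:count}.

The original proof of (a) uses the sunflower lemma, and that of (b) uses uniform
quasi-wideness. Agrawal et al.~\cite{AHM22} gave a common proof of both, which
relies on the independence covering families of~\cite{LPSSZ20}. Bousquet, Mary,
and Parreau~\cite{BMP17} were the first to handle $K_{d,d}$-free graphs. They
repeatedly refine a partition of the vertices using the
K\H{o}v\'ari--S\'os--Tur\'an theorem, and obtain a kernel of size
$O(k^{d3^d})$ for fixed $d$.

The simplest earlier proof that we know of is due to Bousquet, De Meyer, and
Pierron~\cite{BDP26} and gives a kernel of size $O(k^{3d})$. It groups vertices
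by their neighborhoods in a set containing $I_s\cup I_t$, and bounds the classes
with $j-1$ neighbors in that set in terms of those with $j$ neighbors. To shrink
a class, it uses the fact that a large $K_{d,d}$-free graph has a large
independent set. This set serves as a buffer through which all tokens are
rerouted between the first and last visits to the class. Our proof of
Theorem~\ref{thm:isr} needs no partition into classes, no bound on the
independence number, and no buffer. Each move of a sequence is repaired on its
own, with at most one auxiliary vertex. The kernel has $O(k^d)$ vertices for
fixed $d$.

Several ingredients have precedents. The counting in Lemma~\ref{lem:count} is
essentially that of Philip et al.~\cite{PRS12} for {\sc Dominating Set}, and
related counting occurs in~\cite{BMP17,BDP26}. Letting a token move among
substitutes for a deleted vertex is an idea of~\cite{LMPRS18}, where the
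substitutes come from a sunflower. Sets that are hard to dominate are used to
find irrelevant vertices in the pathwidth kernel of~\cite{BDP26}. Our
contribution is the criterion of Lemma~\ref{lem:irr}, which holds in every graph
and turns the counting argument for {\sc Dominating Set} directly into a kernel
for \ISR. For (c) we keep the plan of~\cite{LMPRS18}, based on domination
cores~\cite{DK09}, and we prove the bounds that are imported there.

As a by-product, we show that {\em shortest} sequences for \ISR\ can be found in
fixed-parameter time on $K_{d,d}$-free graphs (Theorem~\ref{thm:short}). This was
known for $K_{3,t}$-free graphs~\cite{IKO14}. It was asked for in~\cite{LMPRS18},
and it is listed as open in~\cite{AHM22} for degenerate, nowhere-dense, and
biclique-free classes. We do not settle the question of~\cite{BDP26} whether the
exponent of $k$ in the kernel size can be made independent of $d$.

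\section{Preliminaries}
Graphs are finite and simple, and $n=|V(G)|$. No vertex is its own neighbor. A
vertex $x$ {\em dominates} the vertices of $N[x]$, that is, itself and its
neighbors. A set $S$ dominates a set $C$ if $C\subseteq N[S]=\bigcup_{x\in S}N[x]$,
and $S$ is a {\em dominating set} if it dominates $V(G)$. We write $S+v$ for
$S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$, whether or not $v\in S$.

\paragraph{Sparse graph classes.}
A graph is {\em $K_{d,d}$-free} if it has no subgraph, induced or not, isomorphic
to $K_{d,d}$. It is {\em $d$-degenerate} if each of its non-empty subgraphs has
minimum degree at most $d$. A graph $H$ is a {\em depth-$r$ minor} of $G$ if the
vertices of $H$ can be mapped to disjoint connected subgraphs of $G$ of radius at
most $r$, so that adjacent vertices go to subgraphs joined by an edge. A class is
{\em nowhere-dense}~\cite{NO11} if, for each $r$, some graph $H_r$ is a depth-$r$
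minor of none of its members. It is {\em effectively} nowhere-dense if $H_r$ can
be computed from $r$. The following inclusions are standard.

\begin{proposition}\label{prop:classes}
Every $d$-degenerate graph is $K_{d+1,d+1}$-free. For every nowhere-dense class
there is a $d$ such that all its members are $K_{d,d}$-free.
\end{proposition}

\begin{proof}
The graph $K_{d+1,d+1}$ has minimum degree $d+1$. For the second claim, let
$d=|V(H_1)|$. In a copy of $K_{d,d}$, the edges of a perfect matching are $d$
disjoint subgraphs of radius one, any two of which are joined by an edge. A graph
containing such a copy therefore has $H_1$ as a depth-$1$ minor.
\qed
\end{proof}

\paragraph{Parameterized complexity.}
A problem is {\em fixed-parameter tractable} with parameter $p$ if it can be
solved in time $f(p)\,n^{O(1)}$ for a computable function $f$. A {\em kernel} is
an equivalent instance, computed in polynomial time, whose size is bounded in
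terms of $p$. The integer $d\ge1$ is given with the input, and the exponent in
$n^{O(1)}$ never depends on $d$ or $k$.

\paragraph{Reconfiguration.}
A {\em reconfiguration sequence} is a walk in the reconfiguration graph.
Following~\cite{LMPRS18}, we call a vertex $v\notin I_s\cup I_t$
{\em irrelevant} if, whenever there is a sequence from $I_s$ to $I_t$, there is
one whose sets all avoid $v$. It is {\em strongly irrelevant} if the latter can
be chosen to be a shortest sequence. The independent sets of $G-v$ are exactly
those of $G$ that avoid $v$. Hence deleting an irrelevant vertex preserves the
answer, and deleting a strongly irrelevant vertex also preserves the distance
from $I_s$ to $I_t$.

Sizes alternate along a path in $\Ris(G,k-1,k)$. A path from $I_s$ to $I_t$ thus
splits into {\em jumps} $\langle I,\,I\cap J,\,J\rangle$, where $I$ and $J$ are
independent sets of size $k$ with $|I\cap J|=k-1$.

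\section{Independent set reconfiguration}

\subsection{Biclique-free, degenerate, and nowhere-dense graphs}
We first find a vertex that has a neighbor in every small dominating set, and
then show that it is irrelevant. Sparsity is needed only for the first step.

\begin{lemma}\label{lem:count}
Let $G$ be $K_{d,d}$-free, let $r\ge1$, and let $C\subseteq V(G)$ satisfy
$|C|\ge 2d\,r^d$. In polynomial time we can find a vertex $v\in C$ such that
every set of at most $r$ vertices that dominates $C$ contains a neighbor of $v$.
\end{lemma}

\begin{proof}
For $X\subseteq V(G)$, let $C_X$ be the set of vertices of $C$ adjacent to all
vertices of $X$. Call $X$ {\em heavy} if $|X|\le d$ and
\[
|C_X|\ \ge\ (2d-|X|)\,r^{\,d-|X|}.
\]
The empty set is heavy. Starting from it, add one vertex at a time for as long as
this can be done keeping the set heavy. Let $X$ be the result, and let $v$ be any
vertex of $C_X$. We have $|X|<d$, since otherwise $X$ and $d$ vertices of $C_X$
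would form a $K_{d,d}$.

Suppose that $S$ dominates $C$ and $|S|\le r$. Some $x\in S$ dominates at least
$|C_X|/r$ vertices of $C_X$, and it is adjacent to all of them except possibly
itself. Therefore
\[
|C_{X+x}|\ \ge\ (2d-|X|)\,r^{\,d-|X|-1}-1\ \ge\ (2d-|X|-1)\,r^{\,d-|X|-1}.
\]
If $x\notin X$, then $X+x$ is heavy, contrary to the choice of $X$. So $x\in X$,
and $x$ is a neighbor of $v$.
\qed
\end{proof}

\begin{lemma}\label{lem:irr}
Let $(G,I_s,I_t,k)$ be an instance of \ISR\ and let $v\notin I_s\cup I_t$. If
every dominating set of $G$ of size at most $k+1$ contains a neighbor of $v$,
then $v$ is irrelevant.
\end{lemma}

\begin{proof}
Let $R'=\Ris(G-v,k-1,k)$. For every independent set $I$ of $G$ of size $k$, the
set $I-v$ is a node of $R'$. Since $I_s-v=I_s$ and $I_t-v=I_t$, it suffices to
show that $I-v$ and $J-v$ are connected in $R'$ for every jump from $I$ to $J$
in $G$.

If $v\notin I\cap J$, then $I\cap J$ is a node of $R'$ that is equal or adjacent
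to each of $I-v$ and $J-v$.

If $v\in I\cap J$, then $I\cup J$ contains no neighbor of $v$. As
$|I\cup J|=k+1$, it is not a dominating set, so there is a vertex
$u\notin N[I\cup J]$. Then
\[
\langle\, I-v,\quad I-v+u,\quad (I\cap J)-v+u,\quad J-v+u,\quad J-v\,\rangle
\]
is a path in $R'$.
\qed
\end{proof}

\begin{theorem}\label{thm:isr}
On $K_{d,d}$-free graphs, \ISR\ has a kernel with fewer than $2k+2d(k+1)^d$
vertices and can be solved in time $(k+1)^{O(dk)}+n^{O(1)}$.
\end{theorem}

\begin{proof}
While $C=V(G)\setminus(I_s\cup I_t)$ has at least $2d(k+1)^d$ vertices, apply
Lemma~\ref{lem:count} with $r=k+1$ and delete the vertex it returns from $G$.
Every dominating set of $G$ dominates $C$, so this vertex is irrelevant by
Lemma~\ref{lem:irr}. The graph stays $K_{d,d}$-free. At the end it has
$N<2k+2d(k+1)^d$ vertices, and we run breadth-first search on its reconfiguration
graph, which has at most $(N+1)^k$ nodes.
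\qed
\end{proof}

By Proposition~\ref{prop:classes} we obtain statements (a) and (b), the latter
without the assumption of effectiveness.

\begin{corollary}
\ISR\ is fixed-parameter tractable with parameter $k+d$ on $d$-degenerate graphs,
and with parameter $k$ on every nowhere-dense class.
\end{corollary}

\subsection{Shortest sequences}
The repair in Lemma~\ref{lem:irr} can lengthen a sequence. With a stronger
hypothesis, a single substitute serves for the whole time that a token stays on
$v$. We bound that time using the buffer idea of Ito et al.~\cite{IKO14}. This
subsection is not needed for (a), (b), or (c).

\begin{lemma}\label{lem:strong}
Let $(G,I_s,I_t,k)$ be an instance of \ISR\ and let $v\notin I_s\cup I_t$. If
every dominating set of $G$ of size at most $3k$ contains a neighbor of $v$,
then $v$ is strongly irrelevant.
\end{lemma}

\begin{proof}
Let $I_s=I_0,I_1,\ldots,I_m=I_t$ be the sets of size $k$ along a shortest
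sequence, chosen so that as few of them as possible contain $v$. Suppose that
some do, and let $I_p,\ldots,I_q$ be a maximal block of consecutive sets
containing $v$. Then $0<p\le q<m$.

We first show that $q-p\le 2k-2$. For $j=1,\ldots,k-1$, choose a vertex $z_j$ not
dominated by $I_p\cup I_q\cup\{z_1,\ldots,z_{j-1}\}$. This is possible because
that set has at most $3k$ vertices and contains no neighbor of $v$; indeed, the
earlier $z_i$ are not dominated by $v\in I_p$. Put $Z=\{z_1,\ldots,z_{k-1}\}$.
Both $I_p\cup Z$ and $I_q\cup Z$ are independent. So $k-1$ jumps lead from $I_p$
to $Z+v$, and $k-1$ more lead to $I_q$. Since our sequence is shortest,
$q-p\le2k-2$.

It follows that $U=I_p\cup\cdots\cup I_q$ has at most $k+(q-p)\le3k$ vertices.
It contains no neighbor of $v$, so there is a vertex $u\notin N[U]$. Replace $v$
by $u$ in each of $I_p,\ldots,I_q$. The new sets are independent and of size $k$,
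and consecutive ones still differ by a jump. Since $I_p-v\subseteq I_{p-1}$, the
set $I_p-v+u$ is at most one jump from $I_{p-1}$. Likewise $I_q-v+u$ is at most
one jump from $I_{q+1}$. We obtain a sequence that is no longer and has fewer
sets of size $k$ containing $v$, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:short}
Given an instance of \ISR\ on a $K_{d,d}$-free graph, we can compute in polynomial
time an induced subgraph with fewer than $2k+2d(3k)^d$ vertices that contains
$I_s\cup I_t$ and preserves the distance from $I_s$ to $I_t$. Hence a shortest
sequence, if there is one, can be found in time $(k+1)^{O(dk)}+n^{O(1)}$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:isr} with $r=3k$, using
Lemma~\ref{lem:strong} in place of Lemma~\ref{lem:irr}.
\qed
\end{proof}

\section{Dominating set reconfiguration}
For \DSR\ we leave $G$ unchanged. We first use Lemma~\ref{lem:count} to shrink
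the set of vertices that must be dominated, which gives a {\em domination core}
in the sense of~\cite{DK09}. As in~\cite{LMPRS18}, vertices that dominate the
same part of the core are then interchangeable.

\begin{lemma}\label{lem:core}
If $G$ is $K_{d,d}$-free, we can compute in polynomial time a set
$C\subseteq V(G)$ with $|C|<2d(k+2)^d$ such that every set of at most $k+1$
vertices that dominates $C$ is a dominating set of $G$.
\end{lemma}

\begin{proof}
Start with $C=V(G)$, which has the required domination property. While
$|C|\ge2d(k+2)^d$, apply Lemma~\ref{lem:count} with $r=k+2$ and remove the
resulting vertex $v$ from $C$. To see that the property persists, let $D$
dominate $C-v$, where $|D|\le k+1$. Then $D+v$ dominates $C$, so it contains a
neighbor of $v$. That neighbor lies in $D$, and hence $D$ dominates $C$.
\qed
\end{proof}

\begin{theorem}\label{thm:dsr}
On $K_{d,d}$-free graphs, \DSR\ is fixed-parameter tractable with parameter
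$k+d$. The algorithm returns a shortest sequence whenever a sequence exists.
\end{theorem}

\begin{proof}
Take $C$ from Lemma~\ref{lem:core}. Partition $V(G)\setminus(D_s\cup D_t)$ into
at most $2^{|C|}$ classes according to the set $N[u]\cap C$. Let $W$ consist of
$D_s\cup D_t$ and $k+1$ vertices from each class, taking the whole class if it is
smaller. We claim that if $D_s$ and $D_t$ are connected in $R=\Rds(G,k,k+1)$,
then some shortest path between them uses only subsets of $W$. Since
$|W|\le2k+(k+1)2^{|C|}$, breadth-first search on the nodes of $R$ contained in
$W$ then proves the theorem.

Choose a shortest path $D_s=D_0,\ldots,D_\ell=D_t$ whose initial segment of
subsets of $W$ is as long as possible. Suppose that $D_i$ is the first set not
contained in $W$. Then $D_i=D_{i-1}+v$ for some $v\notin W$, and $|D_{i-1}|=k$.
The class of $v$ has $k+1$ vertices in $W$, so one of them, say $u$, is not in
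$D_{i-1}$.

Let $\tau$ be the permutation of $V(G)$ that exchanges $u$ and $v$. It preserves
sizes and inclusions, and $N[\tau(D)]\cap C=N[D]\cap C$ for every set $D$. By
Lemma~\ref{lem:core}, it is therefore an automorphism of $R$. It fixes $D_{i-1}$
and $D_t$, which contain neither $u$ nor $v$. Thus
$D_0,\ldots,D_{i-1},\tau(D_i),\ldots,\tau(D_\ell)$ is another shortest path from
$D_s$ to $D_t$. Since $\tau(D_i)=D_{i-1}+u\subseteq W$, this contradicts our
choice.
\qed
\end{proof}

\begin{remark}
For fixed $d$ the set $W$ has size polynomial in $k$, as does the reduced
instance of~\cite{LMPRS18}. At most $|C|$ classes meet $C$. Among the others, at
most $\sum_{j<d}\binom{|C|}{j}$ consist of vertices with fewer than $d$ neighbors
in $C$. At most $(d-1)\binom{|C|}{d}$ vertices have $d$ or more neighbors in $C$,
because $G$ is $K_{d,d}$-free. So there are at most $|C|+d(|C|+1)^d$ classes, and
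the algorithm runs in time $(k+1)^{O(d^2k)}\,n^{O(1)}$.
\end{remark}

\end{document}
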